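# Universal Bounds on the Langevin Diffusion Coefficients in Anisotropic Plasmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The inequality $\kappa_\parallel>\kappa_\perp$ between the Langevin coefficients of a heavy quark can fail in anisotropic holographic plasmas. We find what replaces it. We derive the diffusion tensor for any direction of motion and bound it with the null energy condition, for arbitrary anisotropy and a dilaton that does not grow towards the infrared. In $3+1$ dimensions $\kappa_\parallel/\kappa_\perp>\gamma^2-4/3$ along the direction of largest drag, and $\kappa_\parallel/\kappa_\perp>(8\gamma^2-5)/9$ within an isotropic plane. A third bound holds in every direction, and a sum rule over the principal axes retains the isotropic value $\gamma^2$. The bounds are optimal wherever they are positive. For black branes of type II supergravity we drop the assumption on the dilaton and express the ratio exactly through the Ramond–Ramond energy behind the world-sheet horizon. Finally, we show that the condition proposed for negative excess noise marks velocities at which no trailing string exists. In $3+1$ dimensions our assumptions allow this condition precisely for $v<1/\sqrt3$.

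**1. Introduction.** Gauge/gravity duality [1] says most about real plasmas when its predictions do not depend on the dual model. Heavy quark transport is a natural place to look for such predictions. A quark with speed $v$ is dual to a trailing string. The momentum flux along the string gives the drag force [2], and its fluctuations give the Langevin coefficients $\kappa_\parallel$ and $\kappa_\perp$ [3,4]. In the $\mathcal N=4$ plasma $\kappa_\parallel/\kappa_\perp=\gamma^2$, where $\gamma=(1-v^2)^{-1/2}$.

The inequality $\kappa_\parallel\ge\kappa_\perp$ was found in a class of Einstein–dilaton models in [5]. Giataganas and Soltanpanahi [6] extended it to isotropic metrics with monotonic warp factors and a blackening factor of a given form. They showed that anisotropy can violate it, and they derived a condition for negative $\kappa_\parallel$ that they expected to be hard to meet. Further violations appear in [7–9].

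Recently Ageev [10] used the null energy condition (NEC) to bound the drag force and the broadening ratio of isotropic black branes with constant string coupling. He noted that the bound on the ratio need not survive a running coupling. We therefore claim no novelty for the isotropic, constant-coupling case of our results, which in $n$ spatial dimensions reads

$$\frac{\kappa_\parallel}{\kappa_\perp}\ \ge\ R_{\rm iso}(v)\equiv1+\frac{4\gamma^2v^2}{n+1}.$$

To our knowledge, no general inequality has been available once isotropy is broken. In this paper we supply the optimal ones. We first compute the diffusion tensor for oblique motion, eq. (14). We then derive the bounds (24)–(27) from the NEC and construct backgrounds that approach them. In particular, along the direction of largest drag the inequality of [6] is restored for $v^2\ge4/7$ in $3+1$ dimensions, however large the anisotropy, and this threshold cannot be lowered.

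We also treat an arbitrary running dilaton in type II supergravity, where the ratio obeys the identity (33). We end by settling the question of negative coefficients. Throughout, the string is classical and the background is static and diagonal.

**2. Background, trailing string and drag force.** Consider the string-frame metric

$$ds^2=-a\,dt^2+G_{\rho\rho}\,d\rho^2+\sum_{i=1}^nG_i\,dx_i^2,\qquad a=e^{2B_0},\quad G_i=e^{2B_i},\tag{1}$$

with $n\ge2$. All functions are smooth and depend only on $\rho$, which increases from a regular horizon of temperature $T>0$ to the boundary. Define

$$f_i=\frac{a}{G_i},\qquad w_i=B_0'-B_i'=\frac{f_i'}{2f_i}.\tag{2}$$

We take $f_i\to1$ at the boundary. For now we assume $w_i>0$, which we prove in both settings studied below. Each $f_i$ then increases from $0$ to $1$.

The string is $x_i=v_it+\xi_i(\rho)$, with $\mathbf v$ in any direction. For the axion background this configuration was studied in [11]. With $D=-g_{tt}=a-\sum_iG_iv_i^2$, the induced determinant and the conserved momenta are

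$$-g=D\Big(G_{\rho\rho}+\sum_iG_i\xi_i'^2\Big)+\Big(\sum_iG_iv_i\xi_i'\Big)^2,\qquad C_i=\frac{\partial\sqrt{-g}}{\partial\xi_i'}.\tag{3}$$

Solving for the profile gives

$$\xi_i'=\frac{\sqrt{-g}}{D}\Big(\frac{C_i}{G_i}-v_i\frac{\mathbf v\cdot\mathbf C}{a}\Big),\qquad -g=\frac{G_{\rho\rho}D^2}{P},\qquad P=\frac{(a-\mathbf v\cdot\mathbf C)^2}{a}-\sum_i\frac{(C_i-G_iv_i)^2}{G_i}.\tag{4}$$

The world-sheet horizon $\rho_0$ is the zero of $D$, where $\sum_iv_i^2/f_i=1$. It is unique because the $f_i$ increase. It defines a unit vector $u_i$ and an average,

$$u_i=\frac{v_i}{\sqrt{f_i(\rho_0)}},\qquad\langle y\rangle=\sum_iu_i^2y_i,\qquad\langle f(\rho_0)\rangle=v^2.\tag{5}$$

At $D=0$, eq. (3) gives $C_i=\pm G_i(\rho_0)v_i$, and the upper sign is the trailing solution. The force that sustains the motion, and its component along $\mathbf v$, are

$$F_i=\frac{G_i(\rho_0)v_i}{2\pi\alpha'},\qquad F_\parallel=\frac{a(\rho_0)}{2\pi\alpha'v}.\tag{6}$$

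With $\Delta_\mu=B_\mu(\rho)-B_\mu(\rho_0)$ we then have

$$P=4a(\rho_0)\big[\sinh^2\Delta_0-\langle\sinh^2\Delta\rangle\big].\tag{7}$$

Since $D$ has a simple zero, (4) describes a smooth timelike string if and only if $P>0$ for $\rho\ne\rho_0$ and

$$K^2\equiv\big[B_0'^2-\langle B'^2\rangle\big]_{\rho_0}>0.\tag{8}$$

**2-1. Temperature of the world-sheet.** Expanding (4) about $\rho_0$ gives $\sqrt{G_i}\,\xi_i'=\sqrt{G_{\rho\rho}}\,u_iw_i/K$. Using $K^2+\langle w^2\rangle=2B_0'\langle w\rangle$, the induced metric at $\rho_0$ is

$$g_{tt}=0,\qquad g_{t\rho}=\sqrt{aG_{\rho\rho}}\,\frac{\langle w\rangle}{K},\qquad g_{\rho\rho}=\frac{2G_{\rho\rho}B_0'\langle w\rangle}{K^2}.\tag{9}$$

Also $D'=2a\langle w\rangle$ there, so

$$T_{ws}=\frac{D'}{4\pi g_{t\rho}}=\frac{K}{2\pi}\sqrt{\frac{a}{G_{\rho\rho}}}\ \bigg|_{\rho_0}.\tag{10}$$

**3. Fluctuations for an Arbitrary Direction of Motion.** Let $x_i\to x_i+\delta x_i(t,\rho)$, and write $X_{i\alpha}=G_i\partial_\alpha x_i$ for the unperturbed string. The quadratic Nambu–Goto action is

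$$S_2=-\frac1{4\pi\alpha'}\int dt\,d\rho\,\Big[\sqrt{-g}\,g^{\alpha\beta}N_{ik}\,\partial_\alpha\delta x_i\,\partial_\beta\delta x_k+b_{ik}\,\partial_t\delta x_i\,\partial_\rho\delta x_k\Big],\tag{11}$$

$$N_{ik}=G_i\delta_{ik}-g^{\alpha\beta}X_{i\alpha}X_{k\beta},\qquad b_{ik}=-\frac{2}{\sqrt{-g}}\big(X_{it}X_{k\rho}-X_{i\rho}X_{kt}\big).\tag{12}$$

The antisymmetric matrix $b$ vanishes for motion along an axis. It is regular at $\rho_0$, and it enters the field equations only through $b'\partial_t\delta x$, which is redshifted away there. Near $\rho_0$ the $\delta x_i$ are therefore free fields with the constant kinetic matrix $N(\rho_0)$.

The standard world-sheet fluctuation–dissipation relation [3–5] then applies: the symmetrized force correlator is $\coth(\omega/2T_{ws})$ times the spectral matrix. If the retarded correlator is $-i\omega\eta_{ik}+O(\omega^2)$, the diffusion tensor is $\kappa=T_{ws}(\eta+\eta^T)$.

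**3-1. The Diffusion Tensor.** We obtain $\eta$ from the membrane paradigm [12], as in [6]. The infalling solution is the one regular at $\rho_0$ in the coordinates $(t,\rho)$, and at $\omega=0$ it is constant. The radial momentum current

$$\sqrt{-g}\,g^{\rho\beta}N_{ik}\partial_\beta\delta x_k+\tfrac12b_{ki}\partial_t\delta x_k$$

is therefore independent of $\rho$ up to $O(\omega^2)$. At $\rho_0$ we have $g^{\rho\rho}=0$, $g^{t\rho}=1/\sqrt{-g}$ and $g^{tt}=-g_{\rho\rho}/g_{t\rho}^2$. Hence $2\pi\alpha'\eta=N+b^T/2$, and (9) gives

$$\eta_{ik}=\frac{\sqrt{G_iG_k}}{2\pi\alpha'}\Big[\delta_{ik}+\frac{2u_iu_kB_i'}{\langle w\rangle}\Big]_{\rho_0}.\tag{13}$$

As a check, this equals $\partial F_i/\partial v_k$ computed from (6). The diffusion tensor is

$$\kappa_{ik}=\frac{T_{ws}}{\pi\alpha'}\sqrt{G_iG_k}\,\Big[\delta_{ik}+u_iu_k\frac{B_i'+B_k'}{\langle w\rangle}\Big]_{\rho_0}.\tag{14}$$

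Its component $\kappa_\parallel$ along $\mathbf v$ defines the dimensionless ratio

$$R\equiv\frac{v\,\kappa_\parallel}{2T_{ws}F_\parallel}=\frac{B_0'+\langle B'\rangle}{\langle w\rangle}=\frac{2B_0'}{\langle w\rangle}-1.\tag{15}$$

For motion along the axis $x_p$ we have $f_p(\rho_0)=v^2$. The tensor is then diagonal, and we recover the formula of [6],

$$\frac{\kappa_\parallel}{\kappa_{kk}}=\frac{f_k}{f_p}\,R,\qquad k\ne p.\tag{16}$$

Thus $R=\kappa_\parallel/\kappa_\perp$ whenever a rotation symmetry relates the two directions.

The right-hand sides of (15) and (16) are defined for every velocity, and our bounds apply to them. They give the physical coefficients whenever the trailing string exists.

**3-2. Consequences of the null energy condition.** Write (1) as $e^{2\psi}$ times the Einstein-frame metric, with $B_\mu=A_\mu+\psi$, and let $\rho$ be Einstein-frame proper distance. The quantities $f_i$ and $w_i$ are the same in both frames. Define

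$$\theta=\sum_{i=1}^nA_i',\qquad V=\exp\Big(A_0+\sum_{i=1}^nA_i\Big).\tag{17}$$

We make three assumptions:

- The Einstein equations hold with matter that obeys the NEC.
- $V\theta\to+\infty$ at the boundary, as in any asymptotically AdS space.
- $\psi'\ge0$.

The last assumption covers models with constant coupling, such as the magnetic brane [13]. It also covers the axion background [14], where $\psi=\phi/4$ and $(V\phi')'=Ve^{2\phi}(\partial\chi)^2\ge0$. We relax it at the end of Section 3-3 and in Section 5.

The Ricci tensor is diagonal, with $\mathcal R^\mu{}_\mu=-(VA_\mu')'/V$ (no sum) and $\mathcal R^\rho{}_\rho=-\sum_\mu(A_\mu''+A_\mu'^2)$. The NEC therefore takes the known form [15]

$$(Vw_i)'\ge0,\qquad\theta'\le A_0'\theta-\sum_iA_i'^2.\tag{18}$$

At the horizon $Vw_i=2\pi T\,e^{\sum_k A_k}>0$, so $w_i>0$ everywhere. The function $e^{-A_0}\theta$ is nonincreasing and is positive near the boundary, so $\theta>0$ everywhere. The definitions give

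$$nB_0'=\theta+n\psi'+\sum_iw_i>0.\tag{19}$$

By (15) and (19), a lower bound on $R$ follows from an upper bound on $w/\theta$. We derive two such bounds. The first adapts to anisotropic metrics the comparison with AdS–Schwarzschild used for isotropic branes in [10,16].

Suppose that $m$ of the axes, including $x_p$, have the same warp factor. The choice $m=1$ is always allowed. Put $U=f_p/(V\theta)$ and $y=A_p'/\theta$. Since $\sum_iA_i'^2\ge mA_p'^2$, the second inequality in (18) gives

$$-U'\le\frac{f_p}{V}\big(1+2y-my^2\big)\le\frac{m+1}{m}\,\frac{f_p}{V}.$$

As $U$ vanishes at the boundary,

$$\int_\rho^{\rm bdy}\frac{f_p}{V}\,d\rho\ \ge\ \frac{m}{m+1}\,\frac{f_p}{V\theta}\bigg|_\rho.\tag{20}$$

Now $1-f_p=\int_\rho^{\rm bdy}2(Vw_p)(f_p/V)\,d\rho$, and $Vw_p$ is nondecreasing. Combining this with (20) yields

$$\frac{\theta}{w_p}\ \ge\ \frac{2m}{m+1}\,\frac{f_p}{1-f_p}.\tag{21}$$

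The argument used only $(Vw_p)'\ge0$ and $\sum_iA_i'^2\ge mA_p'^2$. Hence (20) and (21) also hold, with $m=n$, for the averages $\bar w=\frac1n\sum_iw_i$ and $\bar f=(\prod_if_i)^{1/n}$.

The second bound shows that a single axis can inherit the isotropic constant. Let $z=\int_\rho^{\rm bdy}d\rho/V$ and $\ell_i=-\ln f_i$. The coordinate $z$ is finite because $\ell_i$ is finite and $Vw_i$ is bounded below. Since $d\ell_i/dz=2Vw_i$ is nonincreasing in $z$, each $\ell_i$ is a concave function of $z$ that vanishes at $z=0$. The same holds for $\bar\ell=-\ln\bar f$.

Fix a point $z_0$. Concavity gives $2Vw_p\le\ell_p/z_0$ at that point, and $\bar\ell(z)\ge\bar\ell(z_0)z/z_0$ for $z\le z_0$. The averaged form of (20) then gives, at $z_0$,

$$\frac{n}{n+1}\,\frac{e^{-\bar\ell}}{V\theta}\le\int_0^{z_0}e^{-\bar\ell(z)}dz\le z_0\,\frac{1-e^{-\bar\ell}}{\bar\ell},\qquad\text{so}\qquad\frac{w_p}{\theta}\le\frac{n+1}{2n}\,\ell_p\,\frac{e^{\bar\ell}-1}{\bar\ell}.\tag{22}$$

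The function $(e^\ell-1)/\ell$ is increasing. Therefore

$$\frac{\theta}{w_p}\ \ge\ \frac{2n}{n+1}\,\frac{f_p}{1-f_p}\qquad\text{at every point where }f_p\le\bar f.\tag{23}$$

**3-3. Universal inequalities for anisotropic theories.**

*Any direction.* For $m=1$, eq. (21) reads $w_i\le(\theta+w_i)(1-f_i)$. By (19) this implies $w_i<nB_0'(1-f_i)$. Averaging with (5) gives $\langle w\rangle<nB_0'/\gamma^2$, and so

$$R>\frac{2\gamma^2}{n}-1.\tag{24}$$

*Motion in an isotropic subspace.* Let the quark move in a subspace with $SO(m)$ symmetry, along $x_p$ say. Equations (15) and (19) give $R+1\ge\frac2n(m+\theta/w_p)$, strictly if $m<n$. With (21),

$$R\ \ge\ \frac{2m}{n}-1+\frac{4m\,\gamma^2v^2}{n(m+1)}.\tag{25}$$

For $m\ge2$ the left-hand side is $\kappa_\parallel/\kappa_\perp$, with the transverse direction taken inside the subspace. For $m=1$ this is (24), and for $m=n$ the right-hand side is $R_{\rm iso}$.

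*The direction of largest drag.* Fix $v$, and define $\rho_*$ by $\min_if_i(\rho_*)=v^2$, with the minimum attained on the axis $x_p$. For any direction $\sum_iv_i^2/f_i(\rho_*)\le1$, so $\rho_0\le\rho_*$, with equality along $x_p$. Since $a$ increases by (19), eq. (6) shows that $x_p$ maximizes $F_\parallel$.

For this axis $f_k\ge f_p$ at $\rho_0$ for all $k$. Hence (23) applies, and the prefactor in (16) is at least one. For **every** transverse direction we conclude that

$$\frac{\kappa_\parallel}{\kappa_\perp}\ \ge\ R\ \ge\ \frac{2m}{n}-1+\frac{4\gamma^2v^2}{n+1}.\tag{26}$$

Here $m$ again counts the axes equivalent to $x_p$, and the last inequality is strict if $m<n$.

For $n=3$ these results read:

| Motion | $\kappa_\parallel/\kappa_\perp$ exceeds | $\kappa_\parallel>\kappa_\perp$ is guaranteed for |
|---|---|---|
| Along the largest drag, no symmetry assumed | $\gamma^2-4/3$ | $v^2\ge4/7$ |
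| Along the largest drag, lying in an isotropic plane | $\gamma^2-2/3$ | $v^2\ge2/5$ |
| In an isotropic plane, with $\perp$ in the plane | $(8\gamma^2-5)/9$ | $v^2\ge3/7$ |

*A sum rule.* Take $n$ quarks, one moving along each axis, that dissipate the same power $vF_\parallel$. By (6) they share the same $\rho_0$, so the geometric mean $\bar v$ of their speeds obeys $\bar v^2=\bar f(\rho_0)$. We have $1/(1+R_i)=w_i/2B_0'$ and $B_0'\ge\bar w+\theta/n$. The averaged form of (21) gives

$$\frac1n\sum_{i=1}^n\frac{1}{1+R_i}\ \le\ \frac{1}{1+R_{\rm iso}(\bar v)}.\tag{27}$$

The isotropic bound thus survives unchanged as a harmonic mean.

It follows that anisotropy cannot violate the isotropic bound in all channels at once. Write $R_i=(1+\beta_i)/(1-\beta_i)$, with $\beta_i=B_i'/B_0'<1$. Eq. (27) says that the mean $\bar\beta$ is positive and obeys $(1+\bar\beta)/(1-\bar\beta)\ge R_{\rm iso}(\bar v)$. Label the two largest $\beta_i$ as $\beta_{1,2}=\sigma\pm d$, so that $\sigma\ge\bar\beta$. With a superscript for the direction of motion, (16) gives

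$$\frac{\kappa^{(1)}_{11}}{\kappa^{(1)}_{22}}\,\frac{\kappa^{(2)}_{22}}{\kappa^{(2)}_{11}}=R_1R_2=\frac{(1+\sigma)^2-d^2}{(1-\sigma)^2-d^2}\ \ge\ \Big(\frac{1+\sigma}{1-\sigma}\Big)^2\ \ge\ R_{\rm iso}(\bar v)^2.\tag{28}$$

Both factors are positive, so at least one of them is $R_{\rm iso}(\bar v)$ or larger.

*A dilaton growing towards the infrared.* Suppose only that $\psi'\ge-\nu\theta/n$, with $0\le\nu\le1$. Then $\theta$ is replaced by $(1-\nu)\theta$ in the estimates that use (19). So (25)–(27) hold with $\gamma^2v^2\to(1-\nu)\gamma^2v^2$.

For oblique motion one finds $w_i<nB_0'h(f_i)$, where $h(f)=(1-f)/(1-\nu f)$. This function is concave, so $\langle w\rangle<nB_0'h(v^2)$. Hence (24) holds with $\gamma^2\to1+(1-\nu)\gamma^2v^2$.

**4. Optimality of the Universal Inequalities.** The AdS black brane saturates (27), and it saturates (25) and (26) for $m=n$. For $m<n$ we construct smooth, asymptotically AdS black branes that obey the NEC and approach the bounds. Optimality is meant within this class of metrics, with no particular matter Lagrangian imposed.

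Set $\psi=0$. Choose smooth, positive, nondecreasing functions $J_i(\rho)$, and solve

$$A_0'=\frac1n\Big(\theta+\sum_i\frac{J_i}{V}\Big),\qquad A_i'=A_0'-\frac{J_i}{V},\qquad\theta'=A_0'\theta-\sum_iA_i'^2.\tag{29}$$

Every solution has $Vw_i=J_i$ and obeys (18). Where the $J_i$ are constant the metric is Einstein, with curvature radius $L$ fixed by

$$\frac{n(n+1)}{L^2}=\Big(\sum_\mu A_\mu'\Big)^2-\sum_\mu A_\mu'^2.$$

If the $J_i$ are also equal and $\theta>0$, the metric is part of the exterior of an AdS black brane. It then continues inwards to a regular horizon.

*The outer region.* For (26) we take the AdS$_{n+2}$ black brane, which saturates (23).

For (25) we take the AdS$_{m+2}$ black brane times $\mathbb R^{n-m}$. It solves (29) with $J_1=\dots=J_m$ constant and with increasing $J_k=VA_0'$ for $k>m$. It saturates (21).

To give this product the right asymptotics, we stop the growth of the $J_k$ at a large radius $\Lambda$, rounding the corner over a short interval. At $\Lambda$, in units of the AdS$_{m+2}$ radius, $V'/V\simeq m+1$ and $n(n+1)/L^2\simeq m(m+1)>0$. Beyond it $V''=(n+1)^2V/L^2$. Thus $V$ grows exponentially, the $w_i$ decay exponentially, and the metric is asymptotically AdS$_{n+2}$.

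The remaining change in $\ln f_p$, for $p\le m$, is $O(1/V(\Lambda))$. Rescaling the $x_i$ to restore $f_i\to1$ leaves $\theta$ and $w_i$ unchanged. So (21) is saturated at any fixed $f_p$ as $\Lambda\to\infty$.

*The inner region.* In both cases $J_1=\dots=J_m=J$ is constant and $J_k\ge J$ for $k>m$. Keep the outer solution down to the radius where $f_p=v^2$. Fix $0<\delta<1$, and integrate (29) inwards through two layers of width $\epsilon$:

1. In the first layer, lower the $J_k$ with $k>m$ smoothly to $\delta J$. Call its inner edge $\rho_0$.
2. In the second layer, lower $J_1,\dots,J_m$ to $\delta J$.

Below the layers the $J_i$ are equal and constant, so the geometry ends on a regular horizon.

The right-hand sides of (29) stay bounded as $\epsilon\to0$, so $A_\mu$ and $\theta$ change by $O(\epsilon)$ across the layers. A small shift of their position restores $f_p(\rho_0)=v^2$ exactly. At $\rho_0$ we have $w_k=\delta\,w_p$, and therefore

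$$R=R_{\rm bound}+\frac{2(n-m)}{n}\,\delta+o(1).\tag{30}$$

Here $R_{\rm bound}$ is the right-hand side of (25) or (26), and $o(1)$ vanishes as $\epsilon\to0$ and $\Lambda\to\infty$.

In the construction for (26), $w_k\le w_p$ throughout the first layer. Hence $1\le f_k/f_p\le1+O(\epsilon)$ at $\rho_0$. So $x_p$ is the direction of largest drag, and $\kappa_\parallel/\kappa_\perp$ has the same limit as $R$.

*Existence of the string.* For motion along $x_p$, eq. (7) is proportional to $\sinh(\Delta_0-\Delta_p)\sinh(\Delta_0+\Delta_p)$. It therefore suffices that $R(\rho)=(B_0'+B_p')/w_p$ be positive at all radii. We check this region by region:

- In the black brane and product regions $B_p'>0$, so $R(\rho)>1$.
- Near and beyond $\Lambda$, $f_p$ is close to one, and (24) gives $R(\rho)>0$.
- In the layers $w_k\ge\delta\,w_p$, and lowering $J_p$ only raises $\theta/w_p$. So $R(\rho)\ge R(\rho_0)-O(\epsilon)$.

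The string thus exists whenever the limit of (30) is positive. That limit equals $R_{\rm bound}$ at $\delta=0$ and exceeds one at $\delta=1$. Varying $\delta$ shows that, at every speed, the infimum over backgrounds admitting a trailing string is exactly $\max(R_{\rm bound},0)$. The case $m=1$ of (25) proves the same for (24).

In particular, the thresholds in the table cannot be lowered. For $v^2<3/7$ one can have $\kappa_\parallel<\kappa_\perp$ even within an isotropic plane, where the prefactor in (16) equals one.

**5. Arbitrary Dilaton in Type II Supergravity.** The Einstein-frame NEC does not control $\psi$, but the ten-dimensional equations constrain the string frame directly. Consider a source-free solution of type IIA or IIB supergravity with these properties:

- Its string-frame metric is (1) plus a compact internal metric, with no mixed components. The internal metric may depend on $\rho$ and on the internal coordinates.
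- The dilaton $\Phi$ and the field strengths are invariant under translations of $t$ and $x_i$.
- The NS three-form $H$ has no legs along $t$ or $x_i$.

We assume nothing about the running of $\Phi$, and we do not use the assumptions of Section 3-2. The string sits at a point of the internal space, and its internal fluctuations decouple from (11).

The Einstein equation is

$$\mathcal R_{MN}+2\nabla_M\nabla_N\Phi=\tfrac14H_{MPQ}H_N{}^{PQ}+\tfrac12e^{2\Phi}\sum_{q\le5}c_q\Big(|\mathcal F_q|^2_{MN}-\tfrac12G_{MN}|\mathcal F_q|^2\Big).\tag{31}$$

The $\mathcal F_q$ are the Ramond–Ramond (RR) field strengths, and $|\mathcal F_q|^2_{MN}=\mathcal F_{M\cdots}\mathcal F_N{}^{\cdots}/(q-1)!$. The coefficients are $c_5=\frac12$ and $c_q=1$ otherwise. We use the signs of the flux terms in the same way as the no-go theorem of [17].

Let $\mathcal F_I$ be a component in an orthonormal frame. Call it *even* for the axis $x_i$ if $I$ contains both or neither of $t$ and $x_i$, and *odd* otherwise. It contributes $-\frac14c_qe^{2\Phi}\mathcal F_I^2$ to the mixed $tt$ component of (31). Its contribution to the mixed $ii$ component is the same if it is even, and opposite if it is odd. The field $H$ contributes to neither.

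Multiply the mixed $\mu\mu$ component of (31) by $\sqrt{-G}\,e^{-2\Phi}$ and integrate over the internal space. The left-hand side becomes $-(\mathcal VB_\mu')'$, where

$$\mathcal V=G_{\rho\rho}^{-1}\int_{\rm int}\sqrt{-G}\,e^{-2\Phi}.$$

At the horizon $\mathcal VB_i'=0$ and $\mathcal VB_0'=2\pi T\cdot4G_Ns$, with $s$ the entropy density. Integrating outwards gives

$$\mathcal V\,(B_0'\pm B_i')=8\pi G_N\big(sT+2E_i^\pm\big),\qquad E_i^\pm(\rho)=\frac{1}{32\pi G_N}\int_{\rm hor}^\rho\!d\rho\int_{\rm int}\sqrt{-G}\sum_{I\ \text{even/odd}}c_q\mathcal F_I^2.\tag{32}$$

The quantities $E_i^+$ and $E_i^-$ are the energies, per unit boundary volume, stored in the even and odd RR components between the horizon and $\rho$. The lower sign in (32) proves $w_i>0$. The upper sign is its image under T-duality along $x_i$, which sends $B_i\to-B_i$.

For motion along $x_p$, eq. (15) becomes

$$R=\frac{sT+2E_p^+(\rho_0)}{sT+2E_p^-(\rho_0)}.\tag{33}$$

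Suppose that the quark moves in an isotropic subspace and that the fluxes preserve boosts along it. Then no component is odd, and

$$\frac{\kappa_\parallel}{\kappa_\perp}=1+\frac{2E_{RR}(\rho_0)}{sT},\tag{34}$$

where $E_{RR}$ is the total RR energy between the two horizons.

Thus $\kappa_\parallel\ge\kappa_\perp$ for any dilaton profile, with equality only if the RR fields vanish in that region. Moreover, the ratio is a nondecreasing function of $v$. The monotonicity of the string-frame warp factor, which is an input in [6], here follows from the field equations.

Eq. (34) applies to the black D$p$-branes, to the black branes of the cascading conifold theory, and to motion in the isotropic plane of [14] at any anisotropy. For D3-branes of unit radius, $\sum c_q\mathcal F_I^2=16$ and (34) gives $r_0^4/r_h^4=\gamma^2$, as it should.

**6. Absence of Negative Excess Noise.** We use this term as in [6], for a negative Langevin coefficient. In [18] it means noise below the equilibrium value, which we do not address.

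The matrix in brackets in (14) has $n-2$ eigenvalues equal to one, and two more,

$$\lambda_\pm=\frac{B_0'\pm\langle B'^2\rangle^{1/2}}{\langle w\rangle},\qquad\lambda_+\lambda_-=\frac{K^2}{\langle w\rangle^2}.\tag{35}$$

Since $\langle w\rangle=B_0'-\langle B'\rangle>0$, we have $\lambda_+\ge1$. By (8), the diffusion tensor is therefore positive definite whenever the trailing string exists, for any direction of motion.

The condition for negative excess noise in [6] is $R<0$ for motion along an axis. For such motion $K^2=w_p^2R$, so the condition makes $P$ negative near $\rho_0$, and there is no real trailing string. The absolute value in the formula of [6] for $T_{ws}^2$ hides this fact. The condition signals a gap in the allowed stationary velocities.

Our results determine when it can be met:

- Under the assumptions of Section 3-2, eq. (24) excludes it for $\gamma^2\ge n/2$. The construction (30), with $m=1$ and small $\delta$, realizes it at every lower speed. In $3+1$ dimensions it is therefore possible precisely for $v<1/\sqrt3$.
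- In $2+1$ dimensions the same assumptions give $0<w_i<2B_0'$, that is, $|B_i'|<B_0'$ at all radii.
- In the supergravity backgrounds of Section 5, eq. (32) gives $|B_i'|<B_0'$ at all radii, in any dimension.

In the last two cases $|\Delta_i|<|\Delta_0|$ for $\rho\neq\rho_0$, so (7) and (8) are positive. The trailing string then exists at every speed and in every direction, and its noise is strictly positive. For these classes this proves the positivity that was anticipated in [6].
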